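\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[round]{natbib}
\usepackage[paper=a4paper,margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\DeclareMathOperator{\best}{top}

\title{Implementing strategy-proof school-choice rules\\ under loss aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Loss-averse students misreport in strategy-proof school-choice mechanisms, and the remedies proposed so far rely on common priorities or a large market. We show that every strategy-proof rule, including deferred acceptance with arbitrary priorities, can be virtually implemented in any finite market. For each $\varepsilon>0$, a finite mechanism without transfers that contacts each student at most twice selects the desired allocation with probability at least $1-\varepsilon$. This holds under all rationalizable play by sophisticated students, whatever their beliefs. The result extends to smooth non-expected utility, even if it violates stochastic dominance. Conversely, only strategy-proof rules can be implemented in this way, and neither the second contact nor the $\varepsilon$ can be dropped.
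\end{abstract}
\noindent JEL-Classification: C78, D47, D81, D82, D91.

\newpage

\section{Introduction}

School districts adopt deferred acceptance (DA) or top trading cycles (TTC) because these rules are stable or efficient when students report truthfully, and because the truth is a dominant strategy \citep{as2003}. Many students misreport nonetheless \citep{hassidim2017}. \citet{mvw2023} and \citet{dhr2022} explain why they may do so on purpose. A student with expectation-based loss aversion (EBLA) can prefer a safe school to a small chance at a better one. She then hides her favorite school, and the allocation loses the properties for which the rule was chosen.

What should the designer do instead? \citet{mvw2023} show that no static mechanism delivers the student-optimal stable allocation when DA fails to. They also show that sequential serial dictatorship delivers it when all schools rank students alike, and they leave general priorities unresolved. \citet{dghr2025} make the case for dynamic student-receiving DA in large markets. In a finite market, however, that procedure aims at the school-optimal allocation and is manipulable even with standard preferences. Obvious strategy-proofness \citep{li2017} is no way out either. It is incompatible with stability for general priorities \citep{ag2018}, and it does not protect against EBLA \citep{mvw2023}.

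We answer the question for all priorities and all strategy-proof rules. For any such rule and any $\varepsilon>0$, we construct a finite mechanism that selects the allocation prescribed for the true preferences with probability at least $1-\varepsilon$ (Proposition \ref{prop:main}). The guarantee covers every rationalizable strategy profile, and hence every equilibrium under any beliefs, with or without a common prior. The mechanism uses no money and contacts each student at most twice. The designer need not know who is loss averse, or whether anyone is. She only needs an upper bound on loss aversion and a lower bound on the utility gaps between schools. In fact, the result holds for general smooth preferences over lotteries, without any monotonicity in probabilities. We do assume that students are sophisticated, meaning that they foresee their own later choices.

Our starting point is that misreporting is an act of commitment. A student drops her favorite school to avoid hoping for it, but she would accept a firm offer from it. Suppose the designer collects rankings, shows each student the schools she can obtain given the others' rankings, and lets her revise. If the others are truthful, she knows that she will end up at the best of these schools whatever she submits first. Misreporting no longer lowers her expectations, and truthful play is an equilibrium (Proposition \ref{prop:preview}).

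This equilibrium is fragile, and most of our work goes into replacing it with a unique outcome. Three difficulties arise. First, the usual way to make incentives strict, a small extra chance at a highly ranked school, can be a punishment for a loss-averse student. We therefore let her name her own prize, and award it for correctly predicting her later choices. Second, students can coordinate on misreporting. Here we use the method of \citet{am1992}. Third, that method needs the last move to be reliable, but a student who fears that others will revise is not choosing under certainty. We pay students for announcing this fear in advance, and either let them choose without risk or do not ask them at all.

The result is tight (Proposition \ref{prop:limits}). Static mechanisms cannot even approximate DA, the error $\varepsilon$ cannot be zero, and no manipulable rule can be implemented if some students may have standard preferences. Thus, the implementable rules are the same with and without loss aversion.

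We build on several strands of the literature. The preferences are those of \citet{kr2007}, which we use in the rank-dependent form of \citet{mr2016}. Describing a strategy-proof rule by menus goes back to \citet{hammond1979}, and \citet{ght2023} use menus to explain DA to participants. Splitting the outcome into many small parts and penalizing the first deviation is due to \citet{am1992}. Our notion of implementation follows \citet{bm2009}. Both papers assume expected utility. The idea of screening a dynamically inconsistent agent through choices she will face later is familiar from \citet{es2006} and \citet{yu2020}. Closest in their assumptions on behavior are \citet{rms2025} and \citet{azz2026}, who use dynamic mechanisms to extract rents from agents who violate expected utility. We discuss these papers in Appendix \ref{sec:relation}.

Section \ref{sec:model} sets up the model. Section \ref{sec:individual} studies a single student and the effect of a revision round. Section \ref{sec:interaction} contains the main result, and Section \ref{sec:limits} its limits. The proofs are in Appendix \ref{sec:proofs}.

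\section{The Model}\label{sec:model}

\textbf{Players:}
There are students $\mathcal I=\{1,\dots,n\}$ with $n\ge2$ and a set $\mathcal S$ of $m\ge3$ schools. Every school has at least one seat. One school, $o$, is an outside option with unlimited capacity. An allocation assigns a school to each student and respects capacities. The designer observes a state $\omega$ from a finite set $\Omega$, which records priorities and any tie-breaking lottery. Students need not know the state.

\textbf{Preferences:}
A student evaluates a lottery $F=(f_s)_{s\in\mathcal S}$ over her own school by a utility function $U:\Delta(\mathcal S)\to\mathbb R$. Let $\delta_s$ be the lottery that gives school $s$ for sure. The numbers $U(\delta_s)$ are distinct, and ordering schools by them gives the student's true rank-ordered list (ROL) $\nu(U)$. The outside option may appear anywhere in it. Utility functions are private information, and the designer only knows a class $\mathcal U$ that contains them. We write $\best(r,M)$ for the school that ROL $r$ ranks highest in a set $M$.

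\textbf{Rules:}
A rule $\varphi$ maps a state $\omega$ and a profile $r$ of ROLs to an allocation, in which student $i$ attends $\varphi_i(\omega,r)$. It is strategy-proof if $r_i$ ranks $\varphi_i(\omega,r)$ weakly above $\varphi_i(\omega,r_i',r_{-i})$ for all $i$, $\omega$, $r$ and $r_i'$. Student-proposing DA is strategy-proof and selects the student-optimal stable allocation. TTC is strategy-proof and Pareto efficient. See \citet{as2003} for both rules.

\textbf{Loss aversion:}
Under EBLA, a student has match values $(v_s)_{s\in\mathcal S}$ and a loss dominance $\Lambda\ge0$. The lottery she expects is also her reference point. As in \citet{mvw2023}, her utility is
\begin{equation}\label{eq:ebla}
U(F)=\sum_s f_sv_s-\Lambda\sum_{s,t:\,v_s>v_t}f_sf_t(v_s-v_t).
\end{equation}
She maximizes expected utility if $\Lambda=0$, and she may prefer a stochastically dominated lottery if $\Lambda>1$. For $0<\gamma\le1/(m-1)$ and $0\le\bar\Lambda<\infty$, let $\mathcal U(\gamma,\bar\Lambda)$ be the class of all functions \eqref{eq:ebla} with $\Lambda\le\bar\Lambda$ and with values in $[0,1]$ that are at least $\gamma$ apart.

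\textbf{Mechanism:}
At the first contact, all students simultaneously send private messages. The designer then approaches students one at a time, each at most once. At this second contact, a student sees a signal and gives one of the answers allowed at that signal. Finally, the designer picks an allocation. She commits in advance to how her actions depend on the state, the messages, earlier answers and her own random draws. All sets of messages, signals and answers are finite, and a student observes nothing but her own signal. A mechanism without a second contact is static.

A strategy consists of a message and an answer to each signal. A conjecture of student $i$ is a joint distribution of the state and the other students' strategies. Given a conjecture, each of her strategies induces a lottery over her school. Each answer to a signal that has positive probability induces a conditional lottery.

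\textbf{Equilibrium:}
Whenever a student moves, she applies $U$ to the lottery she expects at that moment. She cannot bind her later self, and she knows it. This is consistent planning in the sense of \citet{strotz1955}. For \eqref{eq:ebla}, it amounts to a choice-acclimating personal equilibrium (CPE) at each contact.

\begin{definition}\label{def:cpe}
Fix $U$ and a conjecture. A strategy is credible if, at every signal that has positive probability given its message, its answer maximizes $U$ of the conditional lottery. It is a sequential CPE if it is credible and no credible strategy induces a lottery with higher utility.\footnote{Ties at the second contact are thus broken in favor of the earlier self. The proof of Proposition \ref{prop:main} is unchanged if they are instead broken by a fixed order of the answers. Beliefs at signals of probability zero play no role in it, because the mechanism has no such signals.}
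\end{definition}

A sequential CPE exists by finiteness. Let $\Sigma_i^0$ be the set of all strategies of $i$. Let $\Sigma_i^{t+1}$ be the set of her strategies that are a sequential CPE for some $U\in\mathcal U$ and some conjecture on $\Omega\times\Sigma_{-i}^t$. These sets are finite, nonempty and decreasing in $t$, so they settle at limits $\Sigma_i^*$. A strategy is \emph{rationalizable} for $U\in\mathcal U$ if it is a sequential CPE for $U$ and some conjecture on $\Omega\times\Sigma^*_{-i}$. Hence, $\Sigma_i^*$ consists of the strategies that are rationalizable for some $U\in\mathcal U$.

\begin{definition}\label{def:implement}
A mechanism $\varepsilon$-implements $\varphi$ on $\mathcal U$ if the following holds for every state $\omega$ and all $U_1,\dots,U_n\in\mathcal U$. Whenever each student $i$ plays a strategy that is rationalizable for $U_i$, the allocation is $\varphi(\omega,\nu(U_1),\dots,\nu(U_n))$ with probability at least $1-\varepsilon$. The rule is virtually implementable on $\mathcal U$ if such a mechanism exists for every $\varepsilon>0$.
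\end{definition}

This requirement covers all equilibria. In a type space, each type has a utility function in $\mathcal U$ and a belief about the state and the others' types, both measurable in the type. In an \emph{equilibrium}, each type uses only strategies that are a sequential CPE for the conjecture induced by her belief and the others' play. As in \citet{mvw2023}, a student who randomizes knows the result before forming her reference point. By induction on $t$, equilibrium strategies lie in every $\Sigma_i^t$. They are therefore rationalizable for the types that use them.

\section{The Individual Decision Problem}\label{sec:individual}

\subsubsection*{Attainability}

Given the state and the others' ROLs, the schools attainable for student $i$ are
\[
A_i(\omega,r_{-i})=\{\varphi_i(\omega,r_i,r_{-i}): r_i\text{ is an ROL}\}.
\]
Her own ROL has no influence on this set. The following fact is standard.

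\begin{lem}\label{lem:menu}
If $\varphi$ is strategy-proof, then $\varphi_i(\omega,r)=\best(r_i,A_i(\omega,r_{-i}))$.
\end{lem}

\subsubsection*{Payoffs}

Let $(s_1,\dots,s_m)$ be the true ROL, and let $P_\ell=f_{s_1}+\dots+f_{s_\ell}$ be the chance of one of the $\ell$ best schools. Writing each difference of values in \eqref{eq:ebla} as a sum of adjacent differences gives
\begin{equation}\label{eq:rdu}
U(F)=v_{s_m}+\sum_{\ell=1}^{m-1}(v_{s_\ell}-v_{s_{\ell+1}})\,w(P_\ell),
\qquad w(p)=p-\Lambda p(1-p).
\end{equation}

Small changes in a lottery are governed by local utility \citep{machina1982}. If $U$ is differentiable at an interior lottery $F$, let $u(F)=(u_s(F))_{s\in\mathcal S}$ be its gradient along the simplex, normalized so that $\sum_su_s(F)=0$. With $\bar\delta$ denoting the uniform lottery, $u_s(F)$ is the derivative of $U$ in direction $\delta_s-\bar\delta$. Under EBLA,
\begin{equation}\label{eq:local}
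u_{s_\ell}(F)-u_{s_{\ell+1}}(F)=(v_{s_\ell}-v_{s_{\ell+1}})(1-\Lambda+2\Lambda P_\ell).
\end{equation}
If $\Lambda>1$ and $P_\ell$ is small, this is negative, so the student locally prefers the worse school. Small incentives therefore elicit a distorted ranking, and the distortion depends on beliefs.

We need only two properties of preferences. Let $\Delta_\alpha$ be the set of lotteries that give every school probability at least $\alpha$.

\begin{definition}\label{def:regular}
A class $\mathcal U$ is regular if it has the following properties.
\begin{itemize}
\item[(R1)] There is $\rho>0$ such that, for every $U\in\mathcal U$, if $U(\delta_s)>U(\delta_t)$, $f_s\ge1-\rho$ and $f'_t\ge1-\rho$, then $U(F)>U(F')$.
\item[(R2)] Every $U\in\mathcal U$ is continuously differentiable in the interior of the simplex. On each $\Delta_\alpha$ with $\alpha>0$, the local utilities of all $U\in\mathcal U$ are uniformly bounded and uniformly equicontinuous, and $\max_su_s(F)$ is uniformly bounded away from zero.
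\end{itemize}
\end{definition}

By (R1), nearly certain outcomes are ranked like certain ones. By (R2), some small change of an interior lottery is always welcome. We do not assume that the designer knows which.

\begin{lem}\label{lem:regular}
Every class $\mathcal U(\gamma,\bar\Lambda)$ is regular. So is every finite class of continuous utility functions that are continuously differentiable and have no critical point in the interior of the simplex.
\end{lem}

The second statement covers, for instance, rank-dependent utility with any continuous weighting function whose derivative is continuous and positive on $(0,1)$.

\subsubsection*{Example}

The following market adapts an example of \citet{ag2018}, which \citet{mvw2023} also study.

\begin{example}\label{ex}
There are two students, two schools with one seat each, and the outside option. Each student has priority at a different school, her home school. Everybody ranks the outside option last. A stayer ranks her home school first, and a mover ranks the other school first. DA swaps the students if both are movers and otherwise sends both home.

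Consider a mover who expects the other student to be truthful and to be a mover with probability $p$. In static DA, the stayer's ROL secures her home school. By \eqref{eq:rdu}, her gain from reporting truthfully instead has the sign of $w(p)$. She therefore misreports whenever $0<p<1-1/\Lambda$.
\end{example}

\subsubsection*{Removing commitment}

In the \emph{preview mechanism} for $\varphi$, each student first submits an ROL $r_i$. She is then shown $A_i(\omega,r_{-i})$ and submits a second ROL. The rule is applied to the second ROLs.

\begin{prop}\label{prop:preview}
Let $\varphi$ be strategy-proof. For any class $\mathcal U$ and any type space, always submitting the true ROL is an equilibrium of the preview mechanism. Its outcome is the allocation that $\varphi$ prescribes for the true ROLs.
\end{prop}

The mover in Example \ref{ex} would still like to rule out the swap, but she cannot. If the other school is attainable, she will be told so and will take it.

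Proposition \ref{prop:preview} rests on indifference about the first ROL, and this is a real weakness. In Example \ref{ex}, it is also an equilibrium for everybody to submit the stayer's ROL twice. Moreover, the natural way to strengthen incentives backfires. Suppose that, with probability $t>0$, the second contact is skipped and the first ROLs are final. Against a truthful opponent, a mover who initially poses as a stayer lowers her chance of a swap from $p$ to $(1-t)p$. If $0<p\le(1-1/\Lambda)/2$, then $w((1-t)p)>w(p)$. The truthful equilibrium disappears for every $t>0$.

\section{Strategic Interaction}\label{sec:interaction}

Our main result removes both the indifference and the unwanted equilibria.

\begin{prop}\label{prop:main}
Let $\varphi$ be any strategy-proof rule, let $\mathcal U$ be any regular class, and let $\varepsilon\in(0,1)$. There is a mechanism that $\varepsilon$-implements $\varphi$ on $\mathcal U$ and has an equilibrium on every type space.
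\end{prop}

\begin{cor}
Fix any market and any $\gamma$, $\bar\Lambda$ and $\varepsilon>0$. A single mechanism selects the student-optimal stable allocation with probability at least $1-\varepsilon$ for all priorities, all preferences in $\mathcal U(\gamma,\bar\Lambda)$, all beliefs and all equilibria. The same is true of the TTC allocation.
\end{cor}

\subsubsection*{The mechanism}

We first fix the constants. Throughout, $\|\cdot\|$ is the $\ell_1$-norm. Let
\[
b=\frac{\varepsilon}{3n},\qquad\alpha=\frac b{2m}.
\]
By (R2), there are $\kappa,C,\theta>0$ such that, for all $U\in\mathcal U$, $F,F'\in\Delta_\alpha$ and $s\in\mathcal S$,
\begin{equation}\label{eq:smooth}
\max_tu_t(F)\ge\kappa,\quad |u_s(F)|\le C,\quad
|u_s(F)-u_s(F')|\le\frac\kappa6\ \text{ if }\|F-F'\|\le\theta.
\end{equation}
Choose $\rho$ as in (R1) and small enough that $\rho\le\min\{1/2,\theta/4\}$. Finally, choose $\eta$, $L$ and an integer $K$ with
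\begin{equation}\label{eq:constants}
\eta=\frac{\rho b}{2^m},\qquad L=\frac{\rho\eta}8,\qquad
K\ge\max\Big\{\frac4\theta,\frac{4C}{\kappa bL}\Big\}.
\end{equation}

\textbf{First contact:}
Each student $i$ names a \emph{prize} $z_i\in\mathcal S$ and submits a \emph{reference ROL} $r_i^0$. She also fills $K$ slots with entries $r_i^1,\dots,r_i^K$. Each entry is either an ROL or a \emph{flag} $\bot$.

She \emph{departs} in slot $k$ if $r_i^k\ne r_i^0$. She \emph{lies} in slot $k$ if her entry is an ROL other than $r_i^0$. A departure is thus either a lie or a flag, and the designer can see both. Let $\tau_i$ be the first slot in which $i$ departs, with $\tau_i=K+1$ if there is none. Let $B_i=1$ if some other student lies and $i$ flags the first slot in which any other student lies. Otherwise, let $B_i=0$. Her \emph{score} is
\begin{equation}\label{eq:score}
\pi_i=\frac\rho2B_i+L\cdot\mathbf 1\Big\{\tau_i>\min_{j\ne i}\tau_j\Big\}+L\,\frac{\tau_i}{K+1}.
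\end{equation}
Note that $0<\pi_i\le\rho/2+2L\le\rho$.

\textbf{Second contact:}
The designer secretly draws a branch. With probability $1-\varepsilon$, it is the \emph{main branch}. She then draws a slot $k$ uniformly and looks at the profile $r^k$ of entries.
\begin{itemize}
\item If nobody flags slot $k$, she approaches the students in the order $1,\dots,n$. Student $i$ sees the signal $(k,M)$ with $M=A_i(\omega,r^k_{-i})$ and answers with a school in $M$. She \emph{confirms} if her answer is $\varphi_i(\omega,r^k)$. If all confirm, the allocation is $\varphi(\omega,r^k)$. Otherwise, the process stops at the first student who does not confirm. This student receives her answer, and all others receive $o$.
\item If only student $i$ flags slot $k$, she alone is approached. She sees $(k,M)$ with $M=A_i(\omega,r^k_{-i})$, answers with a school in $M$ and receives it. All others receive $o$.
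\item If several students flag slot $k$, nobody is approached and everybody receives $o$.
\end{itemize}

For each student $i$, there are three further branches, each of probability $b$. In them, the other students are not approached and receive $o$.
\begin{itemize}
\item \emph{Decoy.} The designer draws a slot $k$ and a nonempty set $M\subseteq\mathcal S$ uniformly and independently. Student $i$ sees $(k,M)$, answers with a school in $M$ and receives it. She is not told that this is a decoy.
\item \emph{Audit.} Student $i$ is told that she is audited and chooses from a uniformly drawn pair of distinct schools. With probability $1-\rho$, she receives her choice. With probability $\rho$, she receives $z_i$ if her choice agrees with $r_i^0$, and a uniformly drawn school if it does not.
\item \emph{Prize draw.} Student $i$ is not approached. She receives $z_i$ with probability $\pi_i$ and a uniformly drawn school otherwise.
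\end{itemize}
Every outcome is feasible, since it is either selected by $\varphi$ or assigns at most one student to a school other than $o$.

\subsubsection*{Why all rationalizable play is truthful}

A strategy is \emph{faithful} in slot $k$ if it answers every signal $(k,M)$ with $\best(r_i^0,M)$. It is \emph{straightforward} if it never departs and is faithful in all slots. The next three lemmas concern a student $i$ with any $U\in\mathcal U$.

\begin{lem}\label{lem:reference}
For every conjecture, every sequential CPE has $r_i^0=\nu(U)$.
\end{lem}

The student names a prize with high local utility, which need not be a school she ranks highly. In an audit she is nearly certain to get what she chooses, so she will choose according to her true ROL. Foreseeing this, she submits her true ROL as the reference in order to win the prize more often. The argument works because the reference ROL has no effect on the main branch. It remains to carry its truthfulness over to the slots.

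\begin{lem}\label{lem:faithful}
Suppose that, under $i$'s conjecture, no other student departs before slot $k$ and all students $j>i$ are faithful in slot $k$. Then every sequential CPE is faithful in slot $k$.
\end{lem}

Confirming is risky if a later student has lied, and this risk could drive $i$ to a safe but inferior school. However, if she thinks that a lie in slot $k$ has probability above $\eta$, the first term of \eqref{eq:score} makes her flag the slot, and then she faces no risk. Otherwise the risk is small. The decoys keep it small conditional on every signal, including signals that she does not expect in the main branch.

\begin{lem}\label{lem:slot}
Suppose that, under $i$'s conjecture, no other student departs before slot $k$ and all other students are faithful in slot $k$. Consider a sequential CPE that does not depart before slot $k$.
\begin{itemize}
\item[a)] It does not lie in slot $k$.
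\item[b)] If, under the conjecture, no other student lies in slot $k$, it does not flag slot $k$ either.
\end{itemize}
\end{lem}

If nobody else departs in slot $k$, student $i$ obtains her best attainable school in that slot whatever she enters, as in the preview mechanism. If somebody does, her entry matters, but only with probability at most $1/K$. In exactly that event, the second term of \eqref{eq:score} pays her more than this is worth for not departing. The third term makes the comparison strict. Applying the lemmas slot by slot shows that all rationalizable strategies are straightforward.

The proof uses (R1) only at the second contact and (R2) only at the first. Proposition \ref{prop:main} therefore also holds if a student uses different utility functions at the two contacts, with her true ROL defined by the second. Her earlier self may then rank schools in any way at all.

\section{Limits of the remedy}\label{sec:limits}

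One might hope to implement more rules, to use a single contact, or to avoid the error. None of this is possible.

\begin{prop}\label{prop:limits}
Let $\mathcal U=\mathcal U(\gamma,\bar\Lambda)$.
\begin{itemize}
\item[a)] Every rule that is virtually implementable on $\mathcal U$ is strategy-proof.
\item[b)] Let $\bar\Lambda>1$. In the market of Example \ref{ex}, no static mechanism $\varepsilon$-implements DA on $\mathcal U$ if
\[
\varepsilon<\frac{(\bar\Lambda-1)^2}{16\bar\Lambda(\bar\Lambda+1)}.
\]
\item[c)] In the market of Example \ref{ex}, no mechanism $0$-implements DA on $\mathcal U$.
\end{itemize}
\end{prop}

Parts a) and c) involve only students with $\Lambda=0$, and they adapt familiar arguments from robust implementation \citep{ssy2007,bm2009}. Part b) is a quantitative version of the static impossibility in \citet{mvw2023}. It also applies to students who can commit to their answers in advance, since every mechanism is static for them. Combining part a) with Lemma \ref{lem:regular} and Proposition \ref{prop:main} yields a characterization that does not depend on $\bar\Lambda$.

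\begin{cor}
A rule is virtually implementable on $\mathcal U(\gamma,\bar\Lambda)$ if and only if it is strategy-proof.
\end{cor}

\section{Conclusion}

Loss aversion undermines strategy-proof mechanisms because they let students commit to forgo schools they would accept. Once this commitment is removed, loss aversion does not restrict which rules can be virtually implemented. In particular, neither common priorities nor a large market is needed to obtain the student-optimal stable allocation.

The two mechanisms serve different purposes. The preview mechanism is a small change to existing procedures and could be tested in the laboratory. The mechanism of Proposition \ref{prop:main} establishes what is possible. Its number of slots is very large, its rare branches waste seats, and it relies on long chains of reasoning, a feature that \citet{gr1992} criticize in mechanisms of this kind.

We have not shown that Proposition \ref{prop:main} extends to naive students, or to students who also derive utility from interim news as in \citet{dghr2025}. Finally, we have judged allocations by how students rank sure outcomes. A loss-averse student may prefer, ex ante, to keep the option of not hoping.

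\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}

\subsection{Relation to dynamic screening without expected utility}\label{sec:relation}

\citet{azz2026} and \citet{zz2026} show that a seller can extract almost all surplus from a sophisticated non-expected-utility buyer by resolving risk over many stages. They study a single buyer who pays money and respects stochastic dominance, and they allow more general attitudes toward the timing of information than we do. \citet{rms2025} study sophisticated agents who reduce compound lotteries, as ours do, in environments that include several agents and no transfers. Their full-extraction result rests on an aversion to mixtures of indifferent lotteries, a property that \eqref{eq:ebla} has when $\Lambda>0$.

In these results, a violation of expected utility is the designer's instrument. In ours, it is a disturbance that may or may not be present, and one mechanism must work in either case. This is why strategy-proofness remains necessary here. We also require the right outcome under all beliefs and all rationalizable strategies, with only two contacts. We are not aware of an earlier result of this kind for preferences that violate stochastic dominance.

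\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:menu}]
School $\varphi_i(\omega,r)$ is attainable. By strategy-proofness, $r_i$ ranks it weakly above every attainable school.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Let $U\in\mathcal U(\gamma,\bar\Lambda)$. We have $|w'|\le1+\bar\Lambda$ on $[0,1]$, and the gaps $v_{s_\ell}-v_{s_{\ell+1}}$ sum to at most one. Hence, by \eqref{eq:rdu},
\begin{equation}\label{eq:lip}
|U(F)-U(F')|\le(1+\bar\Lambda)\max_\ell|P_\ell-P'_\ell|.
\end{equation}
In particular, $f_s\ge1-\rho$ implies $|U(F)-v_s|\le(1+\bar\Lambda)\rho$. Thus, (R1) holds for any positive $\rho<\gamma/(2+2\bar\Lambda)$.

The differences \eqref{eq:local} are bounded and Lipschitz in $F$, uniformly over the class. Together with $\sum_su_s=0$, they determine $u$ linearly, so the same is true of $u$. For the lower bound, let $F\in\Delta_\alpha$. If $\Lambda\le1/2$, then $w'(P_1)\ge1/2$. If $\Lambda>1/2$, then $w'(P_2)-w'(P_1)=2\Lambda f_{s_2}>\alpha$. In both cases, $|w'(P_\ell)|\ge\alpha/2$ for some $\ell\in\{1,2\}$, and $\ell\le m-1$ because $m\ge3$. So two local utilities differ by at least $\gamma\alpha/2$. As they sum to zero, $\min_su_s\ge-(m-1)\max_su_s$. It follows that $\max_su_s(F)\ge\gamma\alpha/(2m)$.

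For a finite class, (R1) follows from continuity at the sure lotteries, and (R2) from compactness of $\Delta_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:preview}]
Suppose that the others always submit their true ROLs $\nu_{-i}$. Whatever her first ROL, student $i$ sees $M=A_i(\omega,\nu_{-i})$. By Lemma \ref{lem:menu}, a second ROL $r$ gives her $\best(r,M)$ for sure. A strategy is therefore credible if and only if it obtains her truly best school in $M$ at each signal of positive probability. Hence, all credible strategies induce the same lottery. The truthful strategy is credible, so it is a sequential CPE.
\end{proof}

\textbf{Preliminaries for Lemmas \ref{lem:reference}--\ref{lem:slot}.}
Fix student $i$, her utility function $U\in\mathcal U$ with true ROL $\nu$, and her conjecture. Every signal has positive probability, because of the audit and the decoy. In an audit, she receives her choice with probability at least $1-\rho$. By (R1), choosing the truly better school is the only optimal answer, whatever her message.

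Hence, a credible strategy with prize $z$ induces the lottery
\begin{equation}\label{eq:decomp}
F=G^0+\sum_{k=1}^KG^k+x(\delta_z-\bar\delta),\qquad x=b\,(\rho h+\mathbb E[\pi_i]).
\end{equation}
Here, $h$ is the fraction of pairs of schools that $r_i^0$ orders as $\nu$ does. For $k\ge1$, the vector $G^k$ gives the probability that she obtains each school through slot $k$, either in the main branch or in her decoy. Its total mass is $(1-\varepsilon+b)/K\le1/K$. The remaining term,
\[
G^0=3b(n-1)\delta_o+b(1+\rho)\bar\delta+b(1-\rho)\binom m2^{-1}\sum_{\{s,t\}}\delta_{\best(\nu,\{s,t\})},
\]
is the same for all credible strategies. We record two facts.
\begin{itemize}
\item[(i)] The vector $G^k$ depends on her strategy only through the entry $r_i^k$ and her answers to the signals $(k,\cdot)$. The conditional lottery from a given answer to $(k,M)$ depends on her message only through $r_i^k$. This is because the others learn about her message only through their signals in the slot that is drawn. So optimal answers in slot $k$ remain optimal when she changes her prize, her reference ROL or other slots.
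\item[(ii)] We have $0<x\le2b\rho\le\rho$. Also, $F\in\Delta_\alpha$, because the prize draw alone gives each school probability at least $b(1-\rho)/m\ge\alpha$.
\end{itemize}

All three lemmas rely on the following comparison.

\begin{lem}\label{lem:compare}
Let $\sigma$ be a sequential CPE. Let $\hat\sigma$ be a credible strategy with the same prize, and with the same entries and answers in all slots except possibly slot $k$. Write $\xi=\hat x-x$ and $D=\hat G^k-G^k$ for the changes in \eqref{eq:decomp}. If $\xi>0$, then
\begin{equation}\label{eq:compare}
\xi\le\frac{bLK}2\,\|D\|.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $\sigma$ have prize $z$ and lottery $F$. We first show that $u_z(F)\ge2\kappa/3$. Let $y$ maximize $u_y(F)$. By (i), replacing the prize with $y$ preserves credibility. It changes the lottery by $x(\delta_y-\delta_z)$, which has norm at most $2\rho\le\theta$. The segment between the two lotteries lies in $\Delta_\alpha$ by (ii). Integrating along it and using \eqref{eq:smooth}, utility changes by at least
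\[
x\big(u_y(F)-u_z(F)-\kappa/3\big).
\]
This cannot be positive, and $x>0$. Hence, $u_z(F)\ge u_y(F)-\kappa/3\ge2\kappa/3$.

Now $\hat F-F=\xi(\delta_z-\bar\delta)+D$ has norm at most $2\rho+2/K\le\theta$, and the segment from $F$ to $\hat F$ lies in $\Delta_\alpha$. On this segment, $u_z\ge2\kappa/3-\kappa/6=\kappa/2$. Since $u\cdot(\delta_z-\bar\delta)=u_z$ and $\xi>0$, integration gives
\[
0\ge U(\hat F)-U(F)\ge\frac\kappa2\,\xi-C\|D\|.
\]
The claim follows because $2C/\kappa\le bLK/2$ by \eqref{eq:constants}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reference}]
Suppose that a sequential CPE has $r_i^0\ne\nu$. Replace $r_i^0$ with $\nu$, and keep the prize, all entries and all answers. By (i), the new strategy is credible and $D=0$. The fraction $h$ rises by at least $1/\binom m2>2^{-m}$. The indicator $B_i$ does not depend on $r_i^0$, and the other two terms of \eqref{eq:score} together fall by at most $2L$. Since $2L=\rho\eta/4<\rho2^{-m}$,
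\[
\xi\ge b\,(\rho2^{-m}-2L)>0.
\]
This contradicts \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:faithful}]
Let $p$ be the conjectured probability that some other student lies in slot $k$.

\emph{Claim 1: If $i$ flags slot $k$, or if $p\le\eta$, then $\best(\nu,M)$ is the only optimal answer to each signal $(k,M)$.}

If she flags slot $k$, she receives her answer for sure whenever she sees $(k,M)$, and the claim is immediate. So let her entry be any ROL, and let $p\le\eta$. After seeing $(k,M)$, she fails to receive her answer only if the main branch is drawn with slot $k$, nobody flags it, she confirms, and some $j>i$ does not. Student $j$ is faithful and answers $\best(r_j^0,A_j(\omega,r^k_{-j}))$. If $r_j^k=r_j^0$, this is a confirmation by Lemma \ref{lem:menu}. Hence, $j$ must have lied in slot $k$.

The probability that $i$ sees $(k,M)$ and does not receive her answer is therefore at most $p/K$, whatever she answers. Because of the decoy, she sees $(k,M)$ with probability at least $b/(K2^m)$. Conditional on the signal, she thus receives her answer with probability at least $1-2^mp/b\ge1-\rho$. The claim follows from (R1).

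\emph{Claim 2: If a sequential CPE does not flag slot $k$, then $p\le\eta$.}

Suppose that $p>\eta$. Change the entry in slot $k$ to a flag and the answer to each $(k,M)$ to $\best(\nu,M)$. The new strategy is credible by Claim 1 and (i). No other student departs before slot $k$, so $k$ is the first slot in which another student lies with probability exactly $p$. In that event, $B_i$ rises from zero to one. Otherwise, it is unchanged. The other two terms of \eqref{eq:score} together fall by at most $2L$. Thus,
\[
\xi\ge b\Big(\frac{\rho p}2-2L\Big)>b\Big(\frac{\rho\eta}2-2L\Big)=2bL.
\]
But $\|D\|\le2/K$, so \eqref{eq:compare} requires $\xi\le bL$, a contradiction.

By the two claims, every sequential CPE answers $(k,M)$ with $\best(\nu,M)$. It is faithful because $r_i^0=\nu$ by Lemma \ref{lem:reference}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slot}]
Let $\sigma$ be the sequential CPE. By Lemmas \ref{lem:reference} and \ref{lem:faithful}, it has $r_i^0=\nu$ and is faithful in slot $k$. Define $p$ as in the previous proof. Suppose that either $\sigma$ lies in slot $k$, or $p=0$ and $\sigma$ flags slot $k$. In both cases $p\le\eta$, in the first by Claim 2. Let $\hat\sigma$ replace the entry in slot $k$ with $\nu$ and change nothing else. It is credible by Claim 1 and (i). Let $q$ be the conjectured probability that some other student departs in slot $k$.

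We first bound $D$. The two strategies give the same school in every decoy. Consider the main branch with slot $k$, in the event that no other student departs in this slot. If $i$'s entry is an ROL, then every other student confirms when approached, by faithfulness and Lemma \ref{lem:menu}. This is true whichever ROL $i$ has entered. So $i$ is approached, sees the set $A_i(\omega,r^0_{-i})$ and receives her answer. If her entry is a flag, it is the only flag, and again she sees this set and receives her answer. Hence, both strategies give her $\best(\nu,A_i(\omega,r^0_{-i}))$ in this event. It follows that $\|D\|\le2q/K$.

We next bound $\xi$. The indicator $B_i$ does not change. In the first case, she flags the same slots as before. In the second, no other student lies in slot $k$, so her flag there was irrelevant to $B_i$. Under $\sigma$, we have $\tau_i=k\le\min_{j\ne i}\tau_j$, so the second term of \eqref{eq:score} is zero. Under $\hat\sigma$, we have $\tau_i\ge k+1$, so this term equals $L$ whenever another student departs in slot $k$. The third term rises by at least $L/(K+1)$. Therefore,
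\[
\xi\ge bL\Big(q+\frac1{K+1}\Big)>bLq\ge\frac{bLK}2\,\|D\|,
\]
which contradicts \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Every strategy in $\Sigma_i^*$ is a sequential CPE for some $U\in\mathcal U$ and some conjecture on $\Omega\times\Sigma^*_{-i}$. Suppose that no strategy in any $\Sigma_i^*$ departs before slot $k$. This is vacuous for $k=1$.

Applying Lemma \ref{lem:faithful} to students $n,n-1,\dots,1$ in turn shows that all these strategies are faithful in slot $k$. By Lemma \ref{lem:slot}a, none of them lies in slot $k$. Hence, every conjecture on $\Omega\times\Sigma^*_{-i}$ meets the condition of Lemma \ref{lem:slot}b, and none of them flags slot $k$. By induction on $k$, all strategies in all $\Sigma_i^*$ are straightforward.

By Lemma \ref{lem:reference}, a strategy that is rationalizable for $U_i$ has reference ROL $\nu(U_i)$. So every slot contains the profile of true ROLs, and all students confirm by Lemma \ref{lem:menu}. The main branch, which has probability $1-\varepsilon$, therefore selects $\varphi(\omega,\nu(U_1),\dots,\nu(U_n))$.

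For existence, fix a type space. Give each type the conjecture that results from her belief if all others play straightforwardly, with their true ROLs as references and with prize $o$. Let her play the first sequential CPE in some fixed order of her finitely many strategies. This choice is measurable in her type. By Lemmas \ref{lem:reference}--\ref{lem:slot} and induction on $k$, the chosen strategy is straightforward with her true ROL as reference. Actual play thus differs from conjectured play only in the prizes. A student's lotteries, conditional or not, do not depend on the others' prizes. Hence, the profile is an equilibrium.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
For a student with $\Lambda=0$, a strategy that maximizes expected utility among all strategies is credible. Indeed, a better answer at a signal of positive probability would raise expected utility. Her sequential CPEs are therefore exactly the strategies that maximize expected utility.

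a) Suppose that $r_i$ ranks $s=\varphi_i(\omega,r_i',r_{-i})$ strictly above $t=\varphi_i(\omega,r)$. Take a mechanism that $\rho$-implements $\varphi$, with $\rho$ from (R1). For each $j\ne i$, fix a strategy that is rationalizable for some utility function with true ROL $r_j$. Let $i$ have $\Lambda=0$ and true ROL $r_i$, and let her be certain of these strategies and of $\omega$. Her sequential CPE is rationalizable, so it gives her $t$ with probability at least $1-\rho$. A strategy that is rationalizable for a utility function with true ROL $r_i'$ gives her $s$ with probability at least $1-\rho$. By (R1), the latter is strictly better, a contradiction.

b) Suppose that a static mechanism $\varepsilon$-implements DA. Let student 1 be a mover with values $1$, $1/2$ and $0$ and with $\Lambda=\bar\Lambda$. Set $p=(1-1/\bar\Lambda)/2$. She conjectures that student 2 sends a rationalizable message of a mover with probability $p$, and a rationalizable message of a stayer otherwise. Her sequential CPE is rationalizable, so it yields the DA outcome with probability at least $1-\varepsilon$ against either message. By \eqref{eq:rdu} and \eqref{eq:lip}, her utility is at most
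\[
\frac12+\frac{w(p)}2+(1+\bar\Lambda)\varepsilon
=\frac12-\frac{(\bar\Lambda-1)^2}{8\bar\Lambda}+(1+\bar\Lambda)\varepsilon.
\]
A rationalizable message of a stayer gives her the home school with probability at least $1-\varepsilon$, and hence utility at least $1/2-(1+\bar\Lambda)\varepsilon$. Every message is credible in a static mechanism. So we must have $2(1+\bar\Lambda)\varepsilon\ge(\bar\Lambda-1)^2/(8\bar\Lambda)$.

c) Suppose that a mechanism $0$-implements DA. Let $\sigma_1$ and $\sigma_2$ be rationalizable strategies of stayers. Together, they send both students home for sure. Let student 1 be a mover with $\Lambda=0$ who is certain of $\sigma_2$. Her sequential CPE is rationalizable, so it gives her the home school for sure. Strategy $\sigma_1$ induces the same lottery. It therefore also maximizes her expected utility and is rationalizable for her. By symmetry, $\sigma_2$ is rationalizable for a mover as well. Two movers can thus play $(\sigma_1,\sigma_2)$ and stay home, although DA swaps them.
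\end{proof}

\end{document}
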